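# An elementary proof that the affine M-sextic B₂(1,4,5) is not algebraic

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and what is new

The arrangement $B_2(1,4,5)$ consists of a line $L$ and eleven ovals in $\mathbb{RP}^2$.

```
                     _______________________
                    |   V1   V2   V3   V4   |
    ______          |        _______        |
   |      |         |       |       |       |
---1------2----A----3-------4---B---5-------6---  L
   |      |_________|       |       |  V0   |
   |________________________|       |_______|

            o    o    o    o    o
```

One oval $N$ crosses $L$ at six points $P_1,\dots,P_6$, which it visits in the order $1,2,3,6,5,4$. For $ij=12,23,36,56,45,14$, the arc $N_{ij}$ of $N$ and the drawn segment $[ij]$ of $L$ bound a disc $D_{ij}$. The other ten ovals are empty. The *inner* ovals are $V_0\subset D_{56}$ and $V_1,\dots,V_4\subset D_{36}\setminus D_{45}$. The five *outer* ovals lie outside all the $D_{ij}$.

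**Theorem** (Fiedler-Le Touzé, Orevkov, Shustin). *The union of a real algebraic sextic and a line cannot be isotopic to $B_2(1,4,5)$.*

**Previous work.** The arrangement is realizable by pseudoholomorphic curves [O1, FO]. The theorem was stated in [FO] with an incorrect proof. The only complete proof I know is in [FOS]. (I have not been able to consult the related paper [O3].) That proof uses:

- the position of the ovals, found in [FO] with the Murasugi–Tristram inequality;
- a degeneration to a nine-nodal curve, based on general position theorems;
- an equisingular deformation leading to an $A_3$ point;
- a cubic resolvent, excluded by enumerating dessins or by gluing and a theorem of Brugallé [B].

**What is new.** The proof below needs no link invariants, equisingular families, gluing or enumeration of dessins. It uses at most four pencils of sextics, each with at most three fixed nodes, and two new lemmas. A congruence modulo 3 (Lemma 3) fixes the order of the ovals in a pencil of lines. A computation with $2\times2$ matrices modulo 7 (Lemma 4) excludes that order.

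**Borrowed ideas.** The pencils $f+tK^2$ come from the Hilbert–Rohn–Gudkov method, and the resolvent comes from [OS, FOS]. The alternation rule in §2 is Fiedler's [F]. Lemma 3 is in the spirit of the linking number method of [O1]. Lemma 4 combines the $j$-invariant, as in [O2], with Fox colourings; compare [D, DS].

Besides Bézout's theorem and textbook facts on periods of elliptic curves, we use two classical results.

- **Harnack–Klein.** A nonsingular real curve of genus $g$ has at most $g+1$ real components. If it has $g+1$, they cut it into two spheres with holes. Either half $C_+$ orients the real part as its boundary.
- **Rokhlin's formula** [R]. Call an inner oval *positive* if it and $N$ are oriented as the boundary of the annulus between them, for one of its orientations, and *negative* otherwise. Then $2(\#\text{positive}-\#\text{negative})=11-3^2$. So exactly three inner ovals are positive.

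Suppose that $C=\{f=0\}$ realizes the arrangement. After a small perturbation, $C$ is nonsingular. Choose the sign so that $f<0$ between $N$ and the inner ovals.

## 2. Pencils of lines

Let $c$ be a generic point inside an inner oval $W$. Take coordinates in which the lines through $c$ are $x=\mathrm{const}$. We identify this pencil with $L$, with $x$ increasing from left to right.

Every real line of the pencil meets $W$ and $N$, so it contains six or four real points of $C$. We call the corresponding intervals of the pencil *bands* and *gaps*. At each end of a band two points merge at a tangency. The *sign* of that end is the sign of $f$ between the merging points. The *type* of a band is the pair (left sign, right sign).

Each of the nine empty ovals other than $W$ covers one band. Its type is $(+,+)$ for an inner oval and $(-,-)$ for an outer one.

Over any other band, $N$ or $W$ has four points. These two ovals project with degree $\pm2$, so one of the four arcs runs against the other three. This *middle arc* merges with one neighbour at the left end and with the other neighbour at the right end. Such a band is a *zigzag*. Its type is $(-,+)$ or $(+,-)$.

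Choose $C_+$ so that $N$ has degree $+2$. A real arc is *forward* if $x$ increases along it, that is, if $\operatorname{Im}x>0$ nearby in $C_+$. An inner oval other than $W$ is positive exactly when its forward arc is the one nearer to $c$, as seen inside $N$.

Over a gap, $C_+$ contains exactly one non-real point $(x,u(x))$. The local models $x-x_0=\mp y^2$ give the following rule.

> **(F)** If $\operatorname{Im}u>0$, the forward branch is the lower one at the tangency that begins the gap, and the upper one at the tangency that ends it. If $\operatorname{Im}u<0$, the reverse holds.

The forward branch is on the same side at the two ends of an oval, and on opposite sides at the two ends of a zigzag. Hence its side alternates from each oval to the next, regardless of zigzags.

Fix generic points $A\in[23]$, $B\in[45]$, and $v_j$ inside $V_j$. Let $e$ denote a generic point inside any outer oval. A line $v_jv_k$ meets $N$ only twice, so one of its two segments, the *inner segment*, lies inside $N$. It misses $L$ if $j,k\ge1$. The inner segments $v_0v_j$ cross $[56]$. Number $V_1,\dots,V_4$ so that these crossings go from left to right.

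**Lemma 1.**

(a) *In the pencil at $v_0$, the point $B$ lies in a zigzag of $N$ of type $(-,+)$. The first four ovals after it are $V_1,V_2,V_3,V_4$.*

(b) *The ovals $V_1,V_3$ are negative, and $V_0,V_2,V_4$ are positive.*

(c) *In the pencil at $v_4$, the outer ovals are cyclically consecutive, and $A$ lies in a zigzag of $N$ of type $(-,+)$. If the nine ovals are counted from this zigzag, then $V_3$ precedes $V_1$, and $V_0$ is the last inner oval and has an even place.*

**Proof.** *The zigzags.* Orient the lines through $v_0$ to cross $[16]$ upwards. The line $v_0B$ meets $N_{56}$ twice and each of $N_{45},N_{36}$ once, so $B$ lies in a zigzag. Starting from $v_0$, its first two points on $N$ are $X\in N_{56}$ and $Y\in N_{45}$.

The segment $XBY$ and the arc $XP_5Y$ of $N$ bound a disc. So $N$ crosses the line in opposite directions at $X$ and $Y$. The first point $X$ is forward, hence $Y$ lies on the middle arc. Thus $X$ and $Y$ merge along $XP_5Y$, at an end of sign $+$. This is the right end, because the arc passes over $P_5$ and the band does not contain the line $v_0v_4$. At this end the forward branch comes first on the line.

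For $v_4$, orient the lines to cross $[16]$ downwards. The line $v_4A$ meets $N_{36}$ twice and each of $N_{23},N_{14}$ once. The same argument applies, with $X\in N_{36}$, $Y\in N_{23}$, and $P_3$ in place of $P_5$.

*A conic.* Take the conic through $A,B,v_0,v_j,w$, where $j\ge1$ and $w$ is inside a third empty oval. It meets $L$ only at $A$ and $B$. So it crosses each of $N_{23},N_{14},N_{45},N_{36}$, and it crosses $N_{56}$ and each of the three ovals at least twice.

This accounts for all 12 intersections with $C$. Hence the conic meets $D_{36}$ in a single arc. That arc contains $B$ and $v_j$, but not $A$, $v_0$, or any point inside an outer oval.

Take $w=e$ and project from $v_0$. The pair $B,v_j$ is not separated by the pair $A,e$, which completes (a). Take $w=v_4$ and project from $v_4$. The pair $B,v_j$ is not separated by $A,v_0$, so $V_0$ is the last inner oval in (c).

*Orientations.* In either pencil, consider an inner oval whose inner segment to the centre crosses $[56]$. By alternation, it is positive exactly when its place after the zigzag is even. The pencil at $v_0$ thus gives the signs of $V_1,\dots,V_4$. Rokhlin's formula makes $V_0$ positive, so its place in the pencil at $v_4$ is even.

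*The outer ovals.* Suppose two inner and two outer ovals alternated as seen from $v_4$. The conic through them and $v_4$ would cross $N$ at least four times, and so meet $C$ at least 14 times.

*The order of $V_1$ and $V_3$.* Send $A$ to horizontal infinity and $v_0$ to vertical infinity, so that the inner segments $v_jv_0$ go straight down. Then $v_1,v_3,v_4$ lie above $L$, from left to right. The lines $v_4v_1$ and $v_4v_3$ have positive slope, since $V_0$ comes last. If $V_1$ preceded $V_3$, then $v_3$ would lie below the segment $v_1v_4$. No two of the inner segments joining $v_0,v_1,v_3,v_4$ would cross.

However, the conic through these four points and $e$ meets $N$ only twice, so it has an arc inside $N$ through all four. Each chord inside the conic joining two of them is homotopic to a subarc, and is therefore the inner segment. Two of these six chords cross, a contradiction. ∎

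## 3. Creating nodes

The *smoothing* of a nodal sextic $g$ is $g-\varepsilon h$, where $h$ is positive definite and $\varepsilon>0$ is small. A *crossing* is a real node with real branches. Each crossing joins two ovals of the smoothing, possibly equal.

Call $g$ *good* if it is transverse to $L$, its smoothing realizes the arrangement, and its singular points are crossings that form a forest on the set of ovals. Then $\{g<0\}$ consists of five outer discs and one connected region inside $N$.

**Lemma 2.** *Some good sextic has a node $z$ joining $N$ to $V_1$ or $V_3$, and a node $z'$ joining $V_4$ to another inner oval.*

**Proof.** The sextic $f$ is good. Given a good $g$ with at most three nodes, we construct one with more nodes.

Three double points impose independent conditions on sextics, so we may perturb $g$ to avoid three collinear nodes. Choose generic points in the five outer discs and in $D_{12}$. Together with the nodes these are at most nine points. Let $K$ be a cubic through them, generic among the cubics through the nodes. Put
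$$g_t=g+tK^2,\qquad t\ge0.$$

New singular points of $g_t$ are critical points of $K/\sqrt g$. The cubics through the nodes define an immersion away from the nodes, so this function is Morse by Sard's theorem. Thus new singular points are nodes. An old node can degenerate only to an ordinary cusp, since the quadratic part of $K$ there is generic.

One of these events must occur. Indeed, the complement of a cubic has at most four components, so two of the five inner discs are joined by a path avoiding $K=0$. On this path $g_t>0$ for large $t$. Let $\tau$ be the time of the first event.

The positive regions grow with $t$, and each negative region contains a chosen point where $g_t$ is constant. So no region shrinks to a point. In particular no cusp appears, because a crossing becomes an ordinary cusp only by contracting a loop. Hence $g_\tau$ is nodal, and its smoothing has the same eleven ovals.

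The real zeros of $g_\tau$ lie in $\{g\le0\}$, hence in six disjoint discs, and $g_\tau$ changes sign in each of them. So it has no real factor of odd degree and is not a product of two conjugate cubics. A real conic and a real quartic can account for at most $1+4$ of these discs. Thus $g_\tau$ is irreducible.

Suppose it has $n$ nodes, of which $n'$ are crossings. Its normalization has at least $11-n'$ real components, with equality only if the crossings form a forest. Harnack's bound is $11-n$. So all the nodes are crossings, and they form a forest.

The negative region inside $N$ is therefore still connected. It contains the chosen point of $D_{12}$, and it meets $D_{56}$ because it borders $V_0$. Hence it meets $[12]$, $[34]$ and $[56]$. So $g_t$ has six simple real zeros on $L$ for all $t\le\tau$, and $g_\tau$ is good.

We thus reach a good sextic with at least four nodes. Each node pinches a negative region, so it joins two of $N,V_0,\dots,V_4$.

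In the local model $xy=\varepsilon$, the half $\operatorname{Im}x>0$ orients both sides of the neck in the same direction. So only negative ovals can be joined to $N$. The oval $V_0$ is positive and is separated from the other inner ovals by $[56]$, so it has no node. The nodes therefore form a spanning tree on $N,V_1,\dots,V_4$. Now apply Lemma 1(b). ∎

Choose the points $v_j$ and $e$ in the corresponding regions of this sextic. Taking $h\ge0$ to vanish only at $z$, or only at $z'$, gives nearby one-nodal sextics $C_z$ and $C_{z'}$. The same points serve for both curves and for their smoothings.

## 4. A congruence modulo 3

Let $V$ be the oval joined to $N$ by $z$.

**Lemma 3.** *Consider the pencil at a generic point inside a positive oval $W$ of the smoothing of $C_z$. Suppose that, from a zigzag of $N$ of type $(-,+)$ until it reaches $V$, the pencil passes $m$ outer ovals and $n$ negative inner ovals. Then $m\equiv n\pmod 3$.*

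**Proof.** We may assume that some oval is passed. Put $x=\infty$ in the given zigzag. We work on the normalization of $C_z$, and write $f$ for the equation of $C_z$. The genus is 9 and there are ten real components, so $C_+$ is planar. The ovals $N$ and $V$ form one component $N'$, and $V$ lies over a zigzag of $N'$.

*Discs in $C_+$.* Go once round the pencil, following $u$ over each gap, the forward arc of each oval, and the middle arc of each zigzag. This traces a simple closed curve $\Gamma$ in $C_+$. In the interior of $C_+$, the function $\operatorname{Im}x$ vanishes only on $\Gamma$.

Since $W$ is positive, it has degree $-2$, and its only forward arcs are middle arcs. So every forward arc not in $\Gamma$ lies on $N'$. By planarity, $\{\operatorname{Im}x>0\}$ is the annulus between $\Gamma$ and $N'$, pinched along the middle arcs of $N'$. It consists of one disc $\Omega$ for each interval between consecutive zigzags of $N'$.

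*The argument principle.* At a tangency, let $k$ of the four other real points of the line lie on the side of the forward branch. Give the tangency the weight $\frac52-k$. Give a passage through the node the weight 1. We claim that
$$\text{the total weight on }\partial\Omega\text{ is }3d+2, \tag{1}$$
where $d$ is the degree of $\Omega$ over the upper half-plane.

By Riemann–Hurwitz, $f_y$ has $d-1$ zeros inside $\Omega$. On the boundary it has $d$ poles of order 5. It also has simple zeros at the $\nu$ passages through the node, and at the $T$ tangencies, where $\Omega$ has right angles. Along the rest of the boundary, $\arg f_y$ therefore changes by
$$\pi\bigl(2(d-1)-5d+\nu+T/2\bigr).$$

On the other hand, $\arg f_y$ is constant along real arcs. Over a gap, $f_y$ is a constant multiple of $(u-\bar u)\prod_{j=1}^4(u-y_j)$, with the $y_j$ real. By (F), its argument changes by $\pi(k+k'-4)$, where $k,k'$ belong to the two ends of the gap. So the total change is also $\pi\sum(k-2)$. Equating the two expressions gives (1).

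*The weights.* The order of the six points on a line gives these values.

| band | values of $k$ | weight |
|---|---|---|
| outer oval | 2, 2 | $1$ |
| positive inner oval | 1, 1 | $3$ |
| negative inner oval | 3, 3 | $-1$ |
| zigzag of $W$ | sum 5 | $0$ |
| zigzag of $N$ | 2 at the $-$ end, 1 at the $+$ end | $\frac12+\frac32$ |

The zigzag containing $V$ contributes $\frac12$ to the disc on its left. To see this, note that each forward passage through the node lies on an arc running to or from a tangency of $V$, and belongs to the same disc as that tangency. If the left end of the zigzag is a tangency of $V$, the contribution is $-\frac12+1$. Otherwise the node has replaced that tangency and the $+$ end of a preceding zigzag of $N$. The left end is then the $-$ end of that zigzag, of weight $\frac12$.

Now add (1) over the $r$ discs between the given zigzag and $V$:
$$\tfrac32+2(r-1)+m-n+\tfrac12\equiv2r\pmod3 .$$
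Hence $m\equiv n$. ∎

**Corollary.** *In the pencil at $v_4$, the zigzag at $A$ and the nine ovals have, in cyclic order, the types*
$$(-,+),\quad(-,-)^4,\quad(+,+)^4,\quad(-,-). \tag{2}$$

**Proof.** If $V=V_3$, the pencil at $v_0$ has $m=0$ and $n=1$, contrary to Lemma 3. So $V=V_1$.

In the pencil at $v_4$ we then have $n=1$, so $m$ is 1 or 4. The outer ovals are cyclically consecutive. Hence the zigzag is followed by $m$ outer ovals, four inner ovals, and $5-m$ outer ovals. The place of $V_0$ is $m+4$, and it is even. So $m=4$. ∎

## 5. An obstruction modulo 7

Let $I,J$ be real binary forms of degrees 8 and 12 such that $\Delta=4I^3-J^2$ has 24 simple zeros. In this section, *bands* and *gaps* are the intervals of $\mathbb{RP}^1$ where $\Delta>0$ and $\Delta<0$. The *sign* of an end is the sign of $J$ there. A *zigzag* is a band whose ends have opposite signs.

**Lemma 4.** *The cyclic sequence of bands cannot be (2), with or without extra zigzags inserted.*

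**Proof.** Suppose it is. The ten bands in (2) use 20 zeros of $\Delta$. So if there are $s$ extra zigzags, there are $2-s$ zeros in the open upper half-plane.

*Periods.* Let $\Lambda_x$ be the period lattice of $dy/\sqrt{y^3-3I(x)y+J(x)}$. For real $x$, let $\alpha\in i\mathbb R_{>0}$ and $\beta\in\mathbb R_{>0}$ be its primitive vectors on the two axes. The change of chart at $x=\infty$ only rescales them by a positive factor. Over a band, $\alpha,\beta$ form a basis. Over a gap, a basis is
$$p=(\beta+\alpha)/2,\qquad q=(\beta-\alpha)/2 .$$

At a zero $x_0$ of $\Delta$, the cubic is $(y-\rho)^2(y+2\rho)$ with $J=2\rho^3$. The period of the vanishing cycle is $\delta=\pm2\pi i/\sqrt{3\rho}$. So we may take $\delta=\alpha$ at a $+$ end and $\delta=\beta$ at a $-$ end.

For a period $\gamma$ with $\operatorname{Im}(\gamma/\delta)>0$, the Picard–Lefschetz formula gives
$$\gamma/\delta=\frac{\ell}{2\pi i}\log(x-x_0)+\text{holomorphic},$$
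where $\ell$ is the index of $\langle\gamma,\delta\rangle$ in $\Lambda_x$. Passing above a real $x_0$ from left to right thus lowers $\operatorname{Re}(\gamma/\delta)$ by $\ell/2$. So the new pair $(\alpha,\beta)$ is expressed through the continuation of the old pair as follows.

| | at a $+$ end | at a $-$ end |
|---|---|---|
| entering a band | $(\alpha,\ (\beta-\alpha)/2)$ | $((\alpha+\beta)/2,\ \beta)$ |
| leaving a band | $(\alpha,\ 2\beta-\alpha)$ | $(2\alpha+\beta,\ \beta)$ |

Over a gap, record a homomorphism $\chi:\Lambda_x\to\mathbb Z/7$ by $(a,b)=(\chi(p),\chi(q))$. Continuing $\chi$ above a whole band changes $(a,b)$ as follows.

| type | $(+,+)$ | $(-,-)$ | $(-,+)$ | $(+,-)$ |
|---|---|---|---|---|
| new $(a,b)$ | $(b,\ 2b-a)$ | $(2a+b,\ -a)$ | $(a+b,\ b)$ | $(a,\ b-a)$ |

*An invariant homomorphism.* Start just after the zigzag in (2). Modulo 7, the maps of the ten bands in (2) compose to
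$$M(a,b)=(b-a,\ 3a+3b).$$
This is a transvection, that is, a unipotent map other than the identity. It fixes $(1,2)$.

The monodromy just above the real circle is a product of $2-s$ transvections, one for each zero in the upper half-plane. Each extra zigzag also acts by a transvection. Moving the latter to the other side of the equation, by conjugation, writes $M$ as a product of exactly two transvections.

Such a product has trace 2 only if the two factors have the same fixed line. So both factors fix $(1,2)$. This has two consequences.

1. The initial value $(1,2)$ defines a single-valued $\chi$ on the closed upper half-plane minus the zeros of $\Delta$. At each non-real zero, $\chi(\delta)=0$.
2. An extra zigzag does not change $(a,b)$. So it can occur only where $a=0$ or $b=0$.

The values in the ten intervals between the bands of (2) are therefore as follows. The last two rows give $\chi(\delta)$, which is $a-b$ at a $+$ end and $a+b$ at a $-$ end.

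| interval | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| signs of its ends | +− | −− | −− | −− | −+ | ++ | ++ | ++ | +− | −− |
| $a$ | 1 | −3 | 0 | 3 | −1 | −3 | 2 | 0 | −2 | −1 |
| $b$ | 2 | −1 | 3 | 0 | −3 | 2 | 0 | −2 | 3 | 2 |
| left end | −1 | 3 | 3 | 3 | 3 | 2 | 2 | 2 | 2 | 1 |
| right end | **3** | 3 | 3 | 3 | **2** | 2 | 2 | 2 | **1** | 1 |

*A degree count.* Put $\varphi=4I^3/J^2$ and $U=\mathbb C\setminus[1,\infty)$. Then $\varphi(x)\in U$ exactly when $\Delta(x)\neq0$ and $\Lambda_x$ has no orthogonal basis.

Such a lattice is generated by the sides of an acute triangle. The three sides are unique up to sign, vary continuously, and include a shortest vector. Call $x$ *special* if the values of $\chi$ on them are $\pm1,\pm2,\pm3$ in some order.

Let $R$ consist of the special points and their complex conjugates. It is open and closed in $\varphi^{-1}(U)$, so $\varphi:R\to U$ is proper. We compute its degree in two ways.

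For small $\varepsilon>0$, the fibre $\varphi^{-1}(1-\varepsilon)$ has one point near each zero of $\Delta$, and there $\delta$ is the shortest vector. Near a non-real zero this point is not special, since $\chi(\delta)=0$. Near a real zero it lies in the adjacent gap, and the sides are $p,q,\delta$. Ends of extra zigzags have $ab=0$. By the table, only the right ends of intervals 1, 5 and 9 give special points. So the degree is 3.

Each of these three intervals is a single gap, on which $J$ changes sign. Move from its right end to the nearest zero of $J$. Then $\varphi$ goes from $1$ to $-\infty$ and stays below 1. So we remain in $R$ and pass a zero of $I$. This gives three zeros of $\varphi$ in $R$, each of order at least 3. So the degree is at least 9, a contradiction. ∎

## 6. Proof of the theorem

Take the curve $C_{z'}$, and move the centre $c$ inside $V_4$ from $v_4$ to the node $z'$. By Bézout's theorem, the lines from $c$ to $A$ and to the points chosen in the nine other empty ovals stay distinct, even at $c=z'$. So their cyclic order does not change.

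Put $z'$ at $(0:1:0)$. The curve becomes
$$a_4(x)y^4+a_3(x)y^3+a_2(x)y^2+a_1(x)y+a_0(x)=0,\qquad\deg a_k\le6-k .$$
For real $x$ this quartic has at least two real roots, since $N$ surrounds $z'$.

The intervals with four real roots are described as in §2. The figure-eight through $z'$ is one real component of the normalization. It covers one band of type $(+,+)$, in the place of the oval that was joined to $V_4$. The point $A$ lies in a zigzag of type $(-,+)$, by the argument of Lemma 1. By the Corollary, the bands form the sequence (2), possibly with extra zigzags.

The classical invariants of the quartic,
$$I=12a_0a_4-3a_1a_3+a_2^2,$$
$$J=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3,$$
are forms of degrees 8 and 12 on the pencil. The form $\Delta=4I^3-J^2$ is 27 times the discriminant. After a small generic perturbation keeping the node, its zeros are simple. It is positive exactly where there are four distinct real roots.

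At the end of a band, move the double root to $y=0$. Then $J=-2a_2^3$, and the quartic has the sign of $-a_2$ between the two merging roots. So the bands and signs of §5 agree with those of §2. This contradicts Lemma 4 and proves the theorem. ∎
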